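\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Exact Results on the Disappearance of the Domain Wall in a 3:1 $U(1)$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $U(1)$ gauge theory with scalars of charges 3 and 1 has a metastable domain wall, which can disappear when the ratio $R=v_1/v_2$ of the two vacuum expectation values is lowered. So far this has been seen numerically, for particular couplings. We prove that a classically stable wall exists whenever the vacuum is the global minimum, $R>1/\sqrt3$ and $\mu_1^2\geq\mu_2^2$. Its bias angle obeys $0<\beta<2\pi/(1+9R^2)$. We also derive a sum rule that excludes the wall in an explicit open region of the couplings. The two regions touch, so the constant $1/\sqrt3$ is optimal. Where they touch, the critical values are exactly $R_c=1/\sqrt3$ and $\beta_c=\pi/2$. On a two-parameter family of couplings we obtain the bias angles of a stable and an unstable wall in closed form, and on a subfamily also their profiles and tensions.
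\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a discrete symmetry is a remnant of a continuous one, its domain walls can end on strings and are at best metastable~\cite{KLS,PV,Dunsky}. Their profiles are usually computed for widely separated breaking scales, with the heavy field frozen. For $Z_3$ and $Z_N$ walls this was done in Refs.~\cite{WXZ1,WXZ2}. If the scales are comparable, the wall may fail to exist even classically.

Hua, Fu and Tang~\cite{HFT} studied this question in a gauged model with charge ratio $3:1$. They introduced the bias angle $\beta$, which measures how far the two vacua on either side of the wall are from being related by $Z_3$. For $\lambda_1=\lambda_3=1$, $\lambda_2=1.6$, $\lambda_{12}=0$, they found numerically that a stable and an unstable wall merge at $R\approx0.7677$. The bias angle there is $\beta\approx1.378$, which they noted is close to $\pi/2$. They found no wall at smaller $R$.

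Related walls of the relative phase occur in two-band superconductors~\cite{Tanaka} and in coupled condensates, where they lose stability above a critical coupling~\cite{SS,IK}. For arbitrary charges they were obtained in Ref.~\cite{CGN} in the sine-Gordon approximation, in which both moduli are frozen. We know of no existence criterion, exclusion criterion or exact threshold for the full $3:1$ equations.

In this paper we derive such results without approximation. They concern \emph{elementary} walls, across which the gauge-invariant relative phase passes from $0$ to $2\pi$ without leaving that interval.
\begin{enumerate}
\item[I.] A stable wall exists if the vacuum is the global minimum, $R>1/\sqrt3$ and $\mu_1^2\ge\mu_2^2$. Its bias angle is below $\pi/2$.
\item[II.] In an explicit open region of the couplings there is no elementary wall, stable or not.
\item[III.] On a two-parameter family of couplings there are a stable and an unstable wall with known bias angles, which merge at $R=1/\sqrt3$.
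\item[IV.] If $2\lambda_1-\lambda_{12}=3\sqrt3\lambda_3$, $2\lambda_2-\lambda_{12}=\sqrt3\lambda_3$ and $\lambda_{12}>0$ are held fixed while $R$ varies, the wall disappears exactly at $R_c=1/\sqrt3$, with $\beta_c=\pi/2$.
\end{enumerate}
For the couplings of Ref.~\cite{HFT}, I and II prove that the wall is present for $0.9\le R\le1.48$ and absent for $R<1/\sqrt3$.

Sec.~\ref{model} fixes the notation, and Sec.~\ref{walls} defines the walls and their stability. Sec.~\ref{results} gives the precise statements and their derivations. Sec.~\ref{summary} summarizes them and lists what remains open.

\section{Model Description and the Equations of Motion}\label{model}

Following Ref.~\cite{HFT}, we take complex scalars $\phi_1$ and $\phi_2$ with charges in the ratio $3:1$, and
\begin{align}
\mathcal L&=-\tfrac14F_{\mu\nu}F^{\mu\nu}+|D_\mu\phi_1|^2+|D_\mu\phi_2|^2-V,\\
V&=-\mu_1^2|\phi_1|^2-\mu_2^2|\phi_2|^2+\lambda_1|\phi_1|^4+\lambda_2|\phi_2|^4+\lambda_{12}|\phi_1|^2|\phi_2|^2-\lambda_3(\phi_1^*\phi_2^3+\text{h.c.}).
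\end{align}
Here $\lambda_3>0$, and the quartic part of $V$ is assumed positive definite. The vacuum is the $U(1)$ orbit of $\phi_i=v_i/\sqrt2>0$. With $R=v_1/v_2$, its stationarity gives
\begin{equation}
\mu_1^2=\frac{v_2^2}{2}\Big(2\lambda_1R^2+\lambda_{12}-\frac{\lambda_3}{R}\Big),\qquad
\mu_2^2=\frac{v_2^2}{2}\big(2\lambda_2+\lambda_{12}R^2-3\lambda_3R\big).
\end{equation}

We write $\phi_1=v_1\psi/\sqrt2$ and $\phi_2=v_2\chi/\sqrt2$, and measure lengths in units of $1/m_0$, where $m_0^2=\lambda_3v_1v_2/2$. Then $V-V_{\rm vac}=\tfrac12m_0^2v_2^2\,U$, with
\begin{gather}
U=a\,n_1^2+(c-1)n_1n_2+(b-1)n_2^2+|\psi\chi^*-\chi^2|^2,\label{U}\\
n_1=|\psi|^2-1,\quad n_2=|\chi|^2-1,\quad a=\frac{\lambda_1R^3}{\lambda_3},\quad b=\frac{\lambda_2}{\lambda_3R},\quad c=\frac{\lambda_{12}R}{\lambda_3}.\nonumber
\end{gather}
We call the vacuum \emph{global} if $U>0$ away from its orbit. By Eq.~\eqref{U}, a sufficient condition is
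\begin{equation}
4a(b-1)>(c-1)^2.\label{global}
\end{equation}

For static fields depending only on $z$, in the gauge $A_\mu=0$, the tension is $\sigma=\tfrac12m_0v_2^2E$, where
\begin{equation}
E=\int dz\,\big(R^2|\psi'|^2+|\chi'|^2+U\big).\label{E}
\end{equation}
The equations of motion (EOMs) are
\begin{equation}
R^2\psi''=P_1\psi-\chi^3,\qquad \chi''=P_2\chi-3\psi\chi^{*2},\label{EOM}
\end{equation}
with $P_1=1+2an_1+cn_2$ and $P_2=3+2bn_2+cn_1$. The gauge field equation requires the current to vanish,
\begin{equation}
3R^2\,{\rm Im}(\psi^*\psi')+{\rm Im}(\chi^*\chi')=0.\label{current}
\end{equation}
The following combinations will be used throughout:
\begin{gather}
\ell_i=\frac{2\lambda_i-\lambda_{12}}{\lambda_3},\qquad
\Delta=\frac{\mu_1^2-\mu_2^2}{m_0^2}=R\ell_1-\frac{\ell_2}{R}+3-\frac1{R^2},\label{Delta}\\
\mathcal D=\frac{P_1}{R^2}-P_2=R\ell_1|\psi|^2-\frac{\ell_2}{R}|\chi|^2-\Delta .\label{D}
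\end{gather}

\section{Domain Walls}\label{walls}

\subsection{Elementary Walls and the Bias Angle}

Let $\psi=pe^{i\varphi_1}$, $\chi=qe^{i\varphi_2}$ and $\theta=\varphi_1-3\varphi_2$. The phases enter $U$ only through the term $-2pq^3\cos\theta$. Their gradient energy splits as
\begin{equation}
R^2p^2\varphi_1'^2+q^2\varphi_2'^2=K\theta'^2+\frac{(3R^2p^2\varphi_1'+q^2\varphi_2')^2}{9R^2p^2+q^2},\qquad K=\frac{R^2p^2q^2}{9R^2p^2+q^2}.\label{split}
\end{equation}
The last numerator is the square of the current. Solutions with $p,q>0$ therefore correspond to the critical points of the gauge-invariant functional
\begin{equation}
E_{\rm red}=\int dz\,\big(R^2p'^2+q'^2+K\theta'^2+U\big).\label{Ered}
\end{equation}

An \emph{elementary wall} is a solution of finite tension with $p,q>0$ and $0<\theta<2\pi$ at every $z$, such that
\begin{equation}
(p,q,\theta)\to(1,1,0)\ \ (z\to-\infty),\qquad (p,q,\theta)\to(1,1,2\pi)\ \ (z\to+\infty).
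\end{equation}
Its first derivatives vanish at infinity, since they are square integrable and the second derivatives are bounded.

Across such a wall $\varphi_1$ changes by an angle $\beta$ and $\varphi_2$ by $(\beta-2\pi)/3$. These are the boundary conditions of Ref.~\cite{HFT}, and $\beta$ is their bias angle. Eq.~\eqref{current} gives
\begin{equation}
\beta=\int dz\,\frac{q^2\,\theta'}{9R^2p^2+q^2}.\label{beta}
\end{equation}
For frozen moduli this reduces to $2\pi/(1+9R^2)$, which corresponds to the fractional flux found in Ref.~\cite{CGN}.

\subsection{Classical Stability}\label{stab}

We call a wall \emph{stable} if the second variation of $E_{\rm red}$ is non-negative for all variations of compact support. This refers to classical modes only, and decay by tunnelling remains possible.

The definition covers all fluctuations of the gauge theory in three space dimensions (see Ref.~\cite{Vachaspati} for a similar remark). Take an arbitrary static configuration near the wall. Drop the magnetic energy, the transverse covariant derivatives, and the covariant version of the last term in Eq.~\eqref{split}. These terms are non-negative and vanish on the wall, and what remains is $E_{\rm red}$ integrated over the transverse plane. Hence the full energy has no negative mode, for any gauge coupling.

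By Eq.~\eqref{split}, one may equally test $E$ with variations that approach infinitesimal $U(1)$ rotations, possibly different ones, at $z\to\pm\infty$.

\section{Techniques and Results for the Domain Walls}\label{results}

\subsection{Existence from a Constrained Minimization}\label{exist}

\noindent\textbf{Result I.} \emph{Suppose that the vacuum is global, $R>1/\sqrt3$ and $\mu_1^2\ge\mu_2^2$. Then there is a stable elementary wall with $p>q$ and $\theta'>0$ everywhere, and}
\begin{equation}
0<\beta<\frac{2\pi}{1+9R^2}<\frac\pi2 .\label{bound}
\end{equation}

The wall is not a global minimum of the tension, because it can unwind through $\phi_1=0$. We prevent this by imposing $p\ge q$, and then show that the minimizer never touches the constraint.

\subsubsection{The constrained minimizer}\label{min}

Put $\zeta=qe^{i\theta/3}$ and consider paths in the closed convex cone
\begin{equation}
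\mathcal K=\{(p,\zeta):\ |\zeta|\le p,\ \ 0\le\arg\zeta\le2\pi/3\}.
\end{equation}
On $\mathcal K$, the kinetic term of $E_{\rm red}$ lies between $9R^2/(9R^2+1)$ and $1$ times $R^2p'^2+|\zeta'|^2$. Its coefficients are continuous except at the apex, where the velocity of any path vanishes almost everywhere. The potential grows at infinity and has exactly two zeros in $\mathcal K$, namely $(1,1)$ and $(1,e^{2\pi i/3})$.

A minimizing path between these zeros exists by the usual argument for two-well problems (cf.\ Refs.~\cite{MS,ZS}), which we recall. Translate each member of a minimizing sequence so that at $z=0$ it is equidistant from the two zeros. The paths are uniformly bounded, so a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$. The limit is non-constant, its energy is at most the infimum, and it tends to a zero of $U$ at each end. If these were the same zero, deleting the corresponding loop from the members of the sequence would take their energy below the infimum. The limit is therefore a minimizer, after reversing $z$ if necessary.

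For any minimizer, stationarity under reparametrizations of $z$ shows that the kinetic density equals $U$ almost everywhere.

\subsubsection{The minimizer avoids $q=0$}\label{corner}

Suppose $q(0)=0$. Keep the half of the path with the smaller energy, and extend its $p$ and $q$ evenly in $z$. Set $\theta=0$ for $z<0$ and $\theta=2\pi$ for $z>0$. This does not raise the energy, so the new path is also a minimizer. Its kinetic energy on $[-\epsilon,\epsilon]$ satisfies
\begin{equation}
T_\epsilon=2\epsilon\,U|_{z=0}+o(\epsilon),\qquad T_\epsilon\ge 2q(\epsilon)^2/\epsilon ,
\end{equation}
where $U|_{z=0}>0$.

Now replace this piece by the straight segment between its end points, which lies in $\mathcal K$. The end points have the same $p$, and their values of $\zeta$ are a distance $\sqrt3\,q(\epsilon)$ apart. The new kinetic energy is thus at most $3q(\epsilon)^2/(2\epsilon)\le\frac34T_\epsilon$. The potential energy changes only by $o(\epsilon)$. This contradicts minimality, so $p\ge q>0$ everywhere.

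\subsubsection{The phase is monotonic}

Truncating $\theta$ to the interval $[0,2\pi]$ never raises $E_{\rm red}$. We may therefore vary $\theta$ freely, and obtain
\begin{equation}
(K\theta')'=pq^3\sin\theta .\label{theta}
\end{equation}
By uniqueness for this equation, $\theta'$ cannot vanish where $\theta$ is a multiple of $\pi$. In particular $0<\theta<2\pi$.

If $\theta=\pi$ at two points, the reflection $\theta\to2\pi-\theta$ between them gives a minimizer with a jump in $\theta'$, contrary to Eq.~\eqref{theta}. So $\theta$ crosses $\pi$ only once. Then $K\theta'$ increases before the crossing and decreases after it. Being square integrable, it tends to zero at both ends, and hence $\theta'>0$.

\subsubsection{The constraint is never reached}

Write $Rp=r\cos\gamma$ and $q=r\sin\gamma$. The vacuum is at $r_0^2=1+R^2$ and $\tan\gamma_0=1/R$, and the constraint reads $\gamma\le\gamma_0$. The kinetic term becomes
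\begin{equation}
r'^2+r^2\gamma'^2+r^2k(\gamma)\theta'^2,\qquad \frac1{k(\gamma)}=\frac9{\sin^2\gamma}+\frac1{\cos^2\gamma}.
\end{equation}
One has $dk/d\gamma>0$ precisely for $\tan^2\gamma<3$. At $\gamma_0$ this is the hypothesis $R>1/\sqrt3$.

We first bound $r$. Along a ray, $U=U_4r^4-U_2r^2+U_0$, where $U_0>0$ is a constant and
\begin{equation}
U_2(\gamma)=\frac{\mu_1^2\cos^2\gamma+\mu_2^2\sin^2\gamma}{m_0^2},\qquad 2U_0=r_0^2\,U_2(\gamma_0).
\end{equation}
The hypothesis $\mu_1^2\ge\mu_2^2$ gives $U_2(\gamma)\ge U_2(\gamma_0)>0$ for $\gamma\le\gamma_0$. Since $U\ge0$, we also have $U_2^2\le4U_0U_4$. The minimum along the ray is therefore at
\begin{equation}
r^2=\frac{U_2}{2U_4}\le\frac{2U_0}{U_2}\le r_0^2 .
\end{equation}
Replacing $r$ by $\min(r,r_0)$ would thus lower the energy if $r$ exceeded $r_0$ anywhere. So $r\le r_0$.

Variations that decrease $\gamma$ are always allowed. They give, in the sense of distributions,
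\begin{equation}
2(r^2\gamma')'\ \ge\ r^2\frac{dk}{d\gamma}\,\theta'^2+\frac{\partial U}{\partial\gamma}.\label{ineq}
\end{equation}
Suppose $\gamma(z_0)=\gamma_0$. At that point $p=q\le1$, and Eq.~\eqref{D} gives $\mathcal D=(R^{-2}-3)q^2-\Delta(1-q^2)$. Consequently
\begin{align}
\frac{\partial U}{\partial\gamma}&=2Rq^2\big[-\mathcal D+(R^{-2}-3)q^2\cos\theta\big]\nonumber\\
&=2Rq^2\big[(3-R^{-2})\,q^2(1-\cos\theta)+\Delta\,(1-q^2)\big]>0 .
\end{align}
The right side of Eq.~\eqref{ineq} is continuous, so it is positive near $z_0$. Then $r^2\gamma'$ is strictly increasing there, which is impossible at a maximum of $\gamma$.

We conclude that $p>q>0$ and $0<\theta<2\pi$ at every $z$. All small variations of compact support are now admissible, so the minimizer solves the EOMs and is stable. Inserting $p>q$ and $\theta'>0$ in Eq.~\eqref{beta} gives Eq.~\eqref{bound}, and Result I follows.

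\subsection{Absence from a Sum Rule}\label{absence}

\noindent\textbf{Result II.} \emph{There is no elementary wall in either of the following cases:}
\begin{enumerate}
\item[(a)] $\ell_1>0$, $\ \mu_1^2\le\mu_2^2$ \emph{and} $\ \ell_2+9/\ell_1\le2\sqrt3$, \emph{with at least one of the last two inequalities strict;}
\item[(b)] $R<1/\sqrt3$, $\ \lambda_{12}=0$, $\ 4\lambda_1\lambda_2^3\ge9\lambda_3^4$, $\ \ell_1\le3/R$ \emph{and} $\ \ell_2\ge6R-1/R$.
\end{enumerate}
The vacuum need not be global here.

\subsubsection{The sum rule}

Define
\begin{equation}
y=\frac{\sqrt3\,|\phi_1|}{|\phi_2|}=\frac{\sqrt3Rp}{q},\qquad J=-q^2\varphi_2'=3R^2p^2\varphi_1',\qquad \nu=\frac{\sqrt3}{R}.
\end{equation}
Using $(q^2y')'=yq^2(p''/p-q''/q)$, the EOMs give
\begin{align}
q^2\theta'&=(3+y^{-2})J,\qquad J'=\nu yq^4\sin\theta,\label{Jeq}\\
(q^2y')'&=\frac{J^2}{q^2}\big(y^{-3}-y\big)+yq^2\Big[\mathcal D+\nu q^2\big(y-y^{-1}\big)\cos\theta\Big].\label{yeq}
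\end{align}
Consider
\begin{equation}
W=q^2y'\sin\frac\theta2-\frac12f(y)\,J\cos\frac\theta2,\qquad f(y)=3y-2-\frac1y .
\end{equation}
Because $df/dy=3+y^{-2}$, the two terms of $W'$ proportional to $Jy'$ cancel. This leaves
\begin{equation}
W'=\sin\frac\theta2\left[(q^2y')'+\frac{(3+y^{-2})fJ^2}{4q^2}-\nu yq^4f\cos^2\frac\theta2\right].
\end{equation}
We insert Eq.~\eqref{yeq} and use the identities
\begin{align}
y^{-3}-y+\tfrac14(3+y^{-2})f&=\frac{(y-1)^2(5y^2+4y+3)}{4y^3},\\
(y-y^{-1})\cos\theta-f\cos^2\frac\theta2&=2(1-y)+\frac{(y-1)^2}{y}\sin^2\frac\theta2 .
\end{align}
Since $W$ vanishes at both ends, every elementary wall satisfies
\begin{equation}
\int dz\,\sin\frac\theta2\left\{(y-1)^2\left[\frac{(5y^2+4y+3)J^2}{4y^3q^2}+\nu q^4\sin^2\frac\theta2\right]+yq^2\,\mathcal G\right\}=0,\label{sum}
\end{equation}
where $\mathcal G=\mathcal D-6pq+2\nu q^2$. The weight $\sin(\theta/2)$ is positive. A wall on which $\mathcal G>0$ is therefore impossible.

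By Eqs.~\eqref{Delta} and \eqref{D}, $\mathcal G$ can be written in two ways:
\begin{align}
\mathcal G&=-\Delta+R\ell_1\Big(p-\frac{3q}{R\ell_1}\Big)^2+\Big(2\sqrt3-\ell_2-\frac9{\ell_1}\Big)\frac{q^2}{R},\label{G1}\\
\mathcal G&=3(p-q)^2+\Big(\frac1R-\sqrt3\Big)\Big(\frac1R+3\sqrt3\Big)q^2\nonumber\\
&\quad+(3-R\ell_1)(1-p^2)+\frac1R\Big(\ell_2-6R+\frac1R\Big)(1-q^2).\label{G2}
\end{align}
Eq.~\eqref{G1} proves case (a). Eq.~\eqref{G2} proves case (b) once we know that $p,q\le1$.

\subsubsection{The bound on the moduli in case (b)}

Put $B=2b/3$. The hypotheses give $2a=R^3\ell_1<1$ and $aB^3=8\lambda_1\lambda_2^3/(27\lambda_3^4)\ge2/3$, so that $B>1$.

Let $\hat p,\hat q\ge1$ be the suprema of $p$ and $q$. The EOMs imply $R^2p''\ge P_1p-q^3$ and $q''\ge P_2q-3pq^2$. At a maximum of $p$, the first of these yields
\begin{equation}
2a\hat p(\hat p^2-1)+\hat p\le\hat q^3 .\label{supp}
\end{equation}
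This also holds trivially if $\hat p=1$. It is therefore enough to show that $\hat q=1$.

Suppose $\hat q>1$. At a maximum of $q$, the second inequality gives $\hat p\ge x\hat q$, where $x=1+(B-1)(1-\hat q^{-2})$ lies in $(1,B)$. Eq.~\eqref{supp} then implies $2ax^3+(1-2a)x\hat q^{-2}\le1$. Substituting $\hat q^{-2}=(B-x)/(B-1)$, we obtain
\begin{equation}
(x-1)\Big\{2ax\big[(B-1)x+B\big]-(x-B+1)\Big\}\le0 .\label{contra}
\end{equation}
The brace is clearly positive if $x\le B-1$. If $B-1<x<B$, it is positive because
\begin{equation}
2ax\big[(B-1)x+B\big]>2ax(B^2-B+1)\ge\tfrac32aB^2x\ge\frac xB>x-B+1 .
\end{equation}
This contradicts Eq.~\eqref{contra}, and Result II follows.

\subsection{Solvable Couplings}\label{solvable}

Consider the couplings
\begin{equation}
\ell_1=\frac3R,\qquad \ell_2=6R-\frac1R ,\label{family}
\end{equation}
for which $\mu_1^2=\mu_2^2$. The two remaining parameters are $R$ and $\lambda_{12}/\lambda_3$. The potential takes the form
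\begin{gather}
U=|\psi\chi^*-\chi^2|^2+\kappa(p^2-q^2)^2+\Lambda(r^2-r_0^2)^2,\label{Ufam}\\
\kappa=\frac{2R^2}{1+R^2},\qquad \Lambda=\frac{c-1+2\kappa}{2R^2}.\nonumber
\end{gather}
We assume $\Lambda>0$, so that Eq.~\eqref{global} holds. For $R>1/\sqrt3$ this includes $\lambda_{12}=0$.

\medskip
\noindent\textbf{Result III.} \emph{For these couplings there is no elementary wall if $R<1/\sqrt3$. If $R>1/\sqrt3$, there are a stable ($-$) and an unstable ($+$) elementary wall with}
\begin{equation}
\beta_\mp=\frac\pi2\mp3\arcsin\left(\frac12\sqrt{1-\frac1{3R^2}}\right).\label{betaexact}
\end{equation}
\emph{At $R=1/\sqrt3$ there is a wall with $\beta=\pi/2$, no negative mode, and a normalizable zero mode besides the translation.}
\medskip

The first claim follows from the sum rule, because the second line of Eq.~\eqref{G2} vanishes. From now on $R\ge1/\sqrt3$.

We will need the vacuum masses. The first two terms of Eq.~\eqref{Ufam} vanish along the whole ray through the vacuum, so the radial direction is a mass eigenvector. Near the vacuum these terms equal $(1+4\kappa)(p-q)^2+\theta^2$ to second order. The kinetic coefficients of $p-q$ and $\theta$ are $R^2/(1+R^2)$ and $R^2/(1+9R^2)$. The two non-radial massive modes therefore have the same mass,
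\begin{equation}
M^2=9+R^{-2}.\label{M}
\end{equation}

\subsubsection{Invariant planes}

In the spirit of the trial orbit method~\cite{Rajaraman}, consider the real two-dimensional planes
\begin{equation}
\psi=\eta\chi-\chi^*,\qquad \eta=\mp\sqrt{1-\frac1{3R^2}}\equiv2\cos2\alpha,\qquad \frac\pi6<\alpha<\frac\pi3 .
\end{equation}
Any path in such a plane obeys Eq.~\eqref{current}, since ${\rm Im}(\psi^*\psi')=(\eta^2-1)\,{\rm Im}(\chi^*\chi')$. On the plane one also has $\mathcal D=3[p^2-(1+\eta^2)q^2]=-3\eta(\chi^2+\chi^{*2})$. The accelerations given by Eq.~\eqref{EOM} then satisfy
\begin{equation}
\psi''-\eta\chi''+\chi^{*\prime\prime}=-3\chi^2\big[\eta\psi+\psi^*+(1-\eta^2)\chi\big]=0 .
\end{equation}
Hence a solution of the problem restricted to the plane solves the full EOMs.

We parametrize the plane by
\begin{equation}
\psi=u\cos3\alpha-it\sin3\alpha,\qquad \chi=u\cos\alpha-it\sin\alpha .\label{ut}
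\end{equation}
The kinetic term is $e_uu'^2+e_tt'^2$, with $e_u=R^2\cos^23\alpha+\cos^2\alpha$ and $e_t=R^2\sin^23\alpha+\sin^2\alpha$. The potential is
\begin{equation}
U=C(u^2-t^2)^2+\Lambda\big[e_u(u^2-1)+e_t(t^2-1)\big]^2,\qquad C=(1+\kappa\eta^2)\sin^42\alpha .\label{Uplane}
\end{equation}
The EOMs become $u''=V_uu$ and $t''=V_tt$. Here $V_u$ and $V_t$ are polynomials that vanish in the vacuum, and
\begin{equation}
V_u-V_t=\omega(u^2-t^2),\qquad \omega=2C\Big(\frac1{e_u}+\frac1{e_t}\Big)=\frac{M^2}2 .\label{VuVt}
\end{equation}
The last equality holds because the non-radial mode $u-t$ at $u=t=1$ has squared mass $2\omega$.

Now minimize $E$ among paths from $(u,t)=(1,-1)$ to $(1,1)$ in the sector $|t|\le u$. A minimizer exists as in Sec.~\ref{min}. It avoids the origin by the argument of Sec.~\ref{corner}: the opening angle is less than $\pi$, so a chord saves a fixed fraction of $T_\epsilon$.

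Truncating the polar angle to the sector never raises $E$, since the first term of Eq.~\eqref{Uplane} vanishes on the edges. The minimizer therefore solves the EOMs. If it touched an edge it would be tangent to it. The edges are invariant lines by Eq.~\eqref{VuVt}, so it would then stay on that edge. Thus $u>|t|$ everywhere.

As $t/u$ goes from $-1$ to $1$, $\varphi_2$ decreases from $\alpha$ to $-\alpha$ and $\varphi_1$ increases from $3\alpha$ to $2\pi-3\alpha$. The solution is an elementary wall with $\beta=2\pi-6\alpha$, which is Eq.~\eqref{betaexact}.

\subsubsection{Stability of the two branches}

Since the plane is invariant, fluctuations inside it decouple from those normal to it. The former have non-negative energy by minimality. In the components $(\psi,\chi)$, the normal space is spanned by the orthogonal vectors
\begin{equation}
T_0=i(3\cos3\alpha,\cos\alpha),\qquad T_1=(3\sin3\alpha,\sin\alpha).
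\end{equation}
Write their squared norms in the metric of Eq.~\eqref{E} as $N\tau_0$ and $N\tau_1$, with $N=9R^2+1$. Then
\begin{equation}
\tau_0+\tau_1=1,\qquad \tau_0-\tau_1=\frac{9R^2\cos6\alpha+\cos2\alpha}{9R^2+1}=-\eta .
\end{equation}

The Hessian of $U$ on the normal space is fixed by three facts.
\begin{itemize}
\item Its off-diagonal entry is an even polynomial in $(u,t)$ of degree at most two. By complex conjugation it is odd in $t$, so it is a constant times $ut$.
\item By $U(1)$ invariance, the rotation $(3i\psi,i\chi)=uT_0+tT_1$ solves the linearized EOMs. This fixes the diagonal entries in terms of that constant.
\item In the vacuum, the massive normal mode is non-radial and has mass $M$. This fixes the constant.
\end{itemize}
For the fluctuation $\xi_0T_0+\xi_1T_1$, the quadratic part of $E$ is thus
\begin{equation}
\mathcal Q=N\Big\{\tau_0I_u[\xi_0]+\tau_1I_t[\xi_1]+2\omega\tau_0\tau_1S\Big\},
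\end{equation}
where $I_{u,t}[\xi]=\int dz\,(\xi'^2+V_{u,t}\,\xi^2)$ and $S=\int dz\,(t\xi_0-u\xi_1)^2$. We rearrange it as
\begin{equation}
\frac{\mathcal Q}{N\tau_1}=\mathcal Q_*-\eta\Big(\frac{I_u[\xi_0]}{\tau_1}+\omega S\Big),\qquad \mathcal Q_*=I_u[\xi_0]+I_t[\xi_1]+\omega S .\label{Qsplit}
\end{equation}
Because $u>0$ solves $u''=V_uu$, we have $I_u[\xi_0]=\int dz\,u^2[(\xi_0/u)']^2\ge0$.

By Eq.~\eqref{VuVt}, the function $V_*=V_u+\omega t^2$ also equals $V_t+\omega u^2$. Hence $\mathcal Q_*$ is diagonal in $\xi_0\pm\xi_1$, with potentials $V_*\mp\omega ut$. The positive functions $u\pm t$ solve the corresponding equations $(u\pm t)''=(V_*\mp\omega ut)(u\pm t)$. Therefore
\begin{equation}
\mathcal Q_*=\frac12\sum_\pm\int dz\,(u\pm t)^2\left[\Big(\frac{\xi_0\pm\xi_1}{u\pm t}\Big)'\right]^2\ge0 .
\end{equation}
Eq.~\eqref{Qsplit} now shows that the wall is stable for $\eta\le0$.

Next take $(\xi_0,\xi_1)=(t,u)$. This variation approaches opposite $U(1)$ rotations exponentially at the two ends, so it is admissible by Sec.~\ref{stab}. It has $\mathcal Q_*=0$ and $S>0$. It is thus a negative direction for $\eta>0$ and a zero mode for $\eta=0$. Subtracting the gauge variation $(t/u)(u,t)$ puts it in the normalizable form $(0,(u^2-t^2)/u)$. This completes Result III.

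\subsubsection{Profiles and tensions in closed form}

The $u^2t^2$ term of Eq.~\eqref{Uplane} vanishes when $\Lambda=C/(e_ue_t)$. By Eq.~\eqref{VuVt} and $e_u+e_t=1+R^2$, this means $\Lambda=M^2/[4(1+R^2)]$, or $c=3/2$. The couplings are then
\begin{equation}
\lambda_1=\frac{9\lambda_3}{4R},\qquad \lambda_2=\Big(3R+\frac1{4R}\Big)\lambda_3,\qquad \lambda_{12}=\frac{3\lambda_3}{2R}.
\end{equation}
In this case $V_u=\omega(u^2-1)$ and $V_t=\omega(t^2-1)$. Both walls are given by Eq.~\eqref{ut} with
\begin{equation}
u=1,\qquad t=\tanh\frac{Mz}2 .
\end{equation}
Their energy is $E=\frac43Me_t$, where $e_t=(2-\eta)^2/[6(1-\eta)]$. The tensions and their difference are
\begin{equation}
\sigma=\frac{m_0v_2^2M}{9}\,\frac{(2-\eta)^2}{1-\eta},\qquad
\sigma_+-\sigma_-=\frac23\,m_0v_1^2M\Big(1-\frac1{3R^2}\Big)^{3/2}.
\end{equation}
This is an explicit example of the merging of two branches observed in Ref.~\cite{HFT}. For $R\to\infty$ the stable wall has $\beta_-\simeq1/(2\sqrt3R^2)$ and becomes a straight-line $Z_3$ wall. Walls of that form are known in other $Z_3$ models with tuned couplings~\cite{Oda}.

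\subsection{The Critical Ratio at Fixed Couplings}

Along the family \eqref{family}, the quartic couplings change with $R$. We now hold them fixed and vary only $R$, as was done in Ref.~\cite{HFT}.

\medskip
\noindent\textbf{Result IV.} \emph{Let $2\lambda_1-\lambda_{12}=3\sqrt3\,\lambda_3$, $\ 2\lambda_2-\lambda_{12}=\sqrt3\,\lambda_3$ and $\lambda_{12}>0$. The vacuum is global on an open interval of $R$ around $R_c=1/\sqrt3$, and:}
\begin{itemize}
\item \emph{for every $R>R_c$ at which the vacuum is global, there is a stable elementary wall;}
\item \emph{at $R=R_c$ an elementary wall exists, and every such wall has $\beta=\pi/2$;}
\item \emph{for $R<R_c$ there is no elementary wall.}
\end{itemize}

To see this, note that $\ell_1=3\sqrt3$ and $\ell_2=\sqrt3$ give
\begin{equation}
\ell_2+\frac9{\ell_1}=2\sqrt3,\qquad \Delta=\frac{(3R^2-1)(1+\sqrt3R)}{R^2}.
\end{equation}
So Result I applies above $R_c$, and Result II(a) applies below it. At $R_c$ the couplings belong to the family \eqref{family}, with $\Lambda=3c/2>0$. Hence Eq.~\eqref{global} holds at and near $R_c$, and Result III provides a wall at $R_c$. At that point $y=p/q$ and $\mathcal G=3(p-q)^2$. The sum rule \eqref{sum} then forces $p=q$ on any elementary wall, and Eq.~\eqref{beta} gives $\beta=\pi/2$.

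The constant $1/\sqrt3$ in Result I cannot be lowered. For every smaller $R$, the family \eqref{family} has a global vacuum and $\mu_1^2=\mu_2^2$, but no elementary wall.

Finally, take the couplings of Ref.~\cite{HFT}, for which $\lambda_{12}=0$, $\ell_1=2$ and $\ell_2=3.2$. Result II(b) applies for all $R<1/\sqrt3\approx0.577$. The function $\Delta=2R-3.2/R+3-1/R^2$ is increasing and is positive at $R=0.9$. Eq.~\eqref{global} reads $4R^2(1.6-R)>1$, which holds for $0.9\le R\le1.48$. Result I gives a stable wall on this whole interval. The numerical threshold $0.7677$ lies between the two ranges.

The upper end of the interval is set by the vacuum itself. For $R\ge1.49$, the minimum of $U$ at $\phi_2=0$ is $b-1-1/(4a)<0$, so the vacuum is no longer global.

\section{Summary and Outlook}\label{summary}

We have given analytic criteria for the presence and the absence of the domain wall in the $3:1$ model, keeping all fields dynamical. For a global vacuum, a stable wall is guaranteed by $v_1>v_2/\sqrt3$ and $\mu_1^2\ge\mu_2^2$, so no hierarchy of scales is needed. The sum rule \eqref{sum} excludes the wall in a region that touches this one. Together they give the exact critical values $R_c=1/\sqrt3$ and $\beta_c=\pi/2$ for a family of fixed couplings. The solvable walls show the merging of the stable and unstable branches explicitly, and can serve as exact tests for numerical codes.

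Several questions remain open. The two criteria do not cover all couplings, and for those of Ref.~\cite{HFT} they leave $1/\sqrt3\le R<0.9$ undecided. We have not proved that the stable wall is unique. The exclusion applies to elementary walls only. Some such restriction is needed, since the potential \eqref{Ufam} has a real kink $\psi=\chi$ through the origin for every $R$. We have not decided whether a non-elementary solution can be stable below the threshold.

\begin{thebibliography}{99}
\bibitem{KLS} T.~W.~B.~Kibble, G.~Lazarides and Q.~Shafi, ``Walls bounded by strings,'' Phys.\ Rev.\ D \textbf{26}, 435 (1982).
\bibitem{PV} J.~Preskill and A.~Vilenkin, ``Decay of metastable topological defects,'' Phys.\ Rev.\ D \textbf{47}, 2324 (1993).
\bibitem{Dunsky} D.~I.~Dunsky, A.~Ghoshal, H.~Murayama, Y.~Sakakihara and G.~White, Phys.\ Rev.\ D \textbf{106}, 075030 (2022), arXiv:2111.08750.
\bibitem{WXZ1} Y.~Wu, K.-P.~Xie and Y.-L.~Zhou, ``Collapsing domain walls beyond $Z_2$,'' arXiv:2204.04374.
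\bibitem{WXZ2} Y.~Wu, K.-P.~Xie and Y.-L.~Zhou, ``Classification of Abelian domain walls,'' arXiv:2205.11529.
\bibitem{HFT} J.~Hua, B.~Fu and Y.-L.~Tang, ``One-Dimensional Simulations of the Topological Defects in a 3:1 $U(1)$ Model,'' arXiv:2607.13066.
\bibitem{Tanaka} Y.~Tanaka, Phys.\ Rev.\ Lett.\ \textbf{88}, 017002 (2002).
\bibitem{SS} D.~T.~Son and M.~A.~Stephanov, ``Domain walls of relative phase in two-component Bose-Einstein condensates,'' arXiv:cond-mat/0103451.
\bibitem{IK} K.~Ihara and K.~Kasamatsu, ``Transverse instability and disintegration of domain wall of relative phase in coherently coupled two-component Bose-Einstein condensates,'' arXiv:1904.02380.
\bibitem{CGN} C.~Chatterjee, S.~B.~Gudnason and M.~Nitta, ``Chemical bonds of two vortex species with a generalized Josephson term and arbitrary charges,'' arXiv:1912.02685.
\bibitem{Vachaspati} T.~Vachaspati, ``A class of kinks in $SU(N)\times Z_2$,'' arXiv:hep-th/0102047.
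\bibitem{MS} A.~Monteil and F.~Santambrogio, ``Metric methods for heteroclinic connections,'' arXiv:1602.05487.
\bibitem{ZS} A.~Zuniga and P.~Sternberg, ``On the heteroclinic connection problem for multi-well gradient systems,'' arXiv:1604.03645.
\bibitem{Rajaraman} R.~Rajaraman, Phys.\ Rev.\ Lett.\ \textbf{42}, 200 (1979).
\bibitem{Oda} H.~Oda, K.~Ito, M.~Naganuma and N.~Sakai, ``An Exact Solution of BPS Domain Wall Junction,'' arXiv:hep-th/9910095.
\end{thebibliography}

\end{document}
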